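\documentclass[aps,onecolumn]{revtex4}
\usepackage{amsmath}
\begin{document}

\title{Pseudopotential barrier of a birhythmic Josephson junction coupled to a high frequency resonator}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We derive the pseudopotential barrier that protects from noise a Josephson junction locked to an $RLC$ resonator, a quantity so far obtained from simulations. For a resonator frequency much larger than the plasma frequency, and for any coupling strength, the barrier reduces to an integral over the orbits of a pendulum. The integrand contains the damping of the junction and a friction induced by the resonator, cubic in its linewidth. When the induced friction prevails, the barrier is large at the foot of the step and vanishes at the top. When the damping prevails, the barrier has a closed form with exactly one maximum inside the step, and below this optimal bias stability and power grow together. We also locate the separatrix and extend the closed form to disordered arrays.
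\end{abstract}

\maketitle

\section{Introduction}

A system is birhythmic if two stable oscillations coexist at the same parameters, as in some biochemical reactions \cite{decroly}. A Josephson junction (JJ) loaded by a resonator is an electronic example: at the same bias it can lock to the resonator, or run on the resistive branch. Only the locked state delivers appreciable power, and it is the state sought in synchronized arrays and in THz sources \cite{barbara,welp}. Noise gives this state a finite lifetime $\kappa$. For a small noise intensity $D$ the lifetime is governed by a pseudopotential barrier \cite{graham,kautz88,fw},
\begin{equation}
\kappa\sim\exp(\Delta U/D).
\end{equation}

Yamapi and Filatrella \cite{yf} estimated $\Delta U$ for one set of circuit parameters. They simulated the mean first passage time across a threshold, and took the knee of the resulting curve as an effective separatrix. The barrier was found to fall by an order of magnitude along the resonant step, which suggested that high power and stability are incompatible. Pountougnigni \emph{et al.} \cite{pyft} obtained the same trend for two and five junctions in series, and reported that disorder makes the knee hard to find. To our knowledge no formula for the barrier is available, and it is not known how far the trend holds for other circuits.

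Related problems are better understood. The noiseless step is described by Bessel functions \cite{kulik,ws}. A JJ locked to an \emph{external} source escapes as a pendulum with a reduced critical current \cite{stephen,bb,kautz96}. Weakly damped escape proceeds by diffusion in energy \cite{kramers}, also for periodically driven oscillators \cite{dk79,lingala}. We use all these ideas. What they leave out is that here the junction generates its own drive, whose amplitude and phase react to the fluctuation.

In this work we include that reaction, and find the barrier of the four-dimensional circuit in the limit of high resonator frequency, by matching lower and upper bounds. The reaction turns out to act as an energy dependent friction. A single combination of the parameters decides whether this friction is important, and with it whether the barrier follows the simulated trend or has an interior maximum.

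Section II reduces the circuit to three slow equations. Section III describes the attractors and derives the barrier, Eq.~(\ref{main}). Section IV discusses the dependence on bias and coupling, the published simulations, and arrays. Section V summarizes the results and their limits.

\section{Model of the junction and of the resonator}

We consider the circuit of Ref.~\cite{yf}, a JJ in parallel with a series $RLC$ branch, fed by a noisy current source. In normalized units the phase $\phi$ and the resonator charge $q$ obey
\begin{equation}
\begin{split}
&\frac{d^2\phi}{d\tau^2}+\alpha\frac{d\phi}{d\tau}+\sin\phi+\frac{dq}{d\tau}=\gamma_G+\zeta,\\
&\frac{d^2q}{d\tau^2}+\frac1Q\frac{dq}{d\tau}+\Omega^2q-\frac1{\beta_L}\frac{d\phi}{d\tau}=0,
\end{split}
\label{model}
\end{equation}
where $\zeta$ is Gaussian with zero mean and $\langle\zeta(\tau)\zeta(\tau')\rangle=4D\delta(\tau-\tau')$. The barrier is the least action
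\begin{equation}
\Delta U=\inf\ \frac18\int\zeta^2\,d\tau
\label{action}
\end{equation}
among the histories $\zeta(\tau)$, of any duration, that carry the system from the locked orbit to a threshold \cite{kautz88,fw}. Equation~(\ref{action}) is the quantity that we compute.

The linear part of the circuit has an oscillating mode and a slow charging mode. To separate them we define
\begin{equation}
\omega^2=\Omega^2+\frac1{\beta_L},\quad m=\frac{\omega^2}{\Omega^2},\quad \rho=1-\frac1m,\quad
\Gamma=\frac12\Big(\rho\alpha+\frac1Q\Big),\quad c=\frac{\Gamma\omega}{\rho}.
\label{defs}
\end{equation}
Here $\omega$ and $\Gamma$ are the frequency and the half width of the loaded resonance, and $m$ is the total capacitance in units of that of the JJ. We introduce
\[
x=\frac1{\omega^2}\frac{dq}{d\tau},\quad V=\frac1m\Big(q+\frac{d\phi}{d\tau}\Big),\quad y=\frac{d\phi}{d\tau}-V,\quad
F=\gamma_G+\zeta-\alpha\frac{d\phi}{d\tau}-\sin\phi .
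\]
Equations~(\ref{model}) are then equivalent to
\begin{equation}
\frac{d(\phi-x)}{d\tau}=V+\frac xQ,\quad m\frac{dV}{d\tau}=F,\quad
\frac{dx}{d\tau}=y-\frac xQ,\quad \frac{dy}{d\tau}=-\omega^2x+\rho F .
\label{modes}
\end{equation}

Next we pass to the amplitude $a$ and the angle $\chi$ of the oscillating mode, and to the phase lag $\psi$:
\[
x=-a\sin\chi,\qquad y=-\omega a\cos\chi,\qquad \phi=\chi+\psi-a\sin\chi .
\]
We also set $u=\sqrt m\,(V-\omega)$, $n=ca^2$, $t=\tau/\sqrt m$, $f(t)=\zeta(\tau)$, and
\begin{equation}
g=\gamma_G-\alpha\omega,\quad \varepsilon=2\Gamma\sqrt m=\frac{2c\rho}{\Omega},\quad
\eta=\frac{\alpha}{\sqrt m},\quad \delta=\frac{\Omega}{\omega^2}=\frac{\eta}{\alpha\omega}.
\end{equation}
Thus $g$ is the bias measured from the foot of the step. With dots for $d/dt$ and $\vartheta=1/(2\Gamma Q)\le1$, one finds, still exactly,
\begin{equation}
\begin{split}
\dot\chi&=1/\delta+\varepsilon R_0, \qquad R_0=-\vartheta\sin\chi\cos\chi+F\sin\chi/(2ca),\\
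\dot\psi&=u+\varepsilon R_1, \qquad R_1=-\vartheta a\sin\chi-R_0,\\
\dot n&=\varepsilon R_2, \qquad R_2=-2c\vartheta a^2\sin^2\chi-aF\cos\chi,\\
\dot u&=F=g-\eta u+\alpha\omega a\cos\chi-\sin\phi+f .
\end{split}
\label{exact}
\end{equation}

We study the limit $\Omega\to\infty$ with $\alpha\omega$, $c$ and $g$ fixed and positive. This keeps fixed the position and the height of the step on the current axis. The coupling $1/\beta_L$ is arbitrary and may depend on $\Omega$. In all cases $\varepsilon$, $\eta$ and $\delta$ are $O(1/\Omega)$, and $\delta=O(\eta)$. The estimates below hold for $u$ bounded and $n$ in a compact interval of positive values. Constants, denoted by $C$, do not depend on $\Omega$ or on $f$.

The averages over the fast angle follow from $\langle e^{i\phi}\rangle_\chi=J_1(a)e^{i\psi}$:
\[
\langle\sin\phi\rangle_\chi=\langle a\cos\chi\sin\phi\rangle_\chi=J_1(a)\sin\psi,\qquad
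\langle\sin\chi\sin\phi\rangle_\chi=J_1'(a)\cos\psi .
\]
We write $J(n)=J_1(\sqrt{n/c})$. Since $c=c\vartheta+\alpha\omega/2$, at $\eta=f=0$ we have $\langle R_1\rangle_\chi=J'(n)\cos\psi$ and $\langle R_2\rangle_\chi=J(n)\sin\psi-n$.

The oscillating terms are removed in two steps. Let $S(\chi,\psi,n)$ be the zero mean primitive in $\chi$ of $\alpha\omega a\cos\chi-\sin\phi+J\sin\psi$, and put $u=\hat u+\delta S$. This eliminates the only oscillating term of order one. It leaves $\delta S$ in $\dot\psi$ and $-\delta\hat u\,\partial_\psi S$ in $d\hat u/dt$, both of zero mean, and a remainder of order $\delta(\delta+\eta+\varepsilon)+\delta\varepsilon|f|$. The two new terms, and the zero mean parts of $\varepsilon R_1$ and $\varepsilon R_2$ at $\eta=f=0$, are eliminated in the same way. The required shifts are of order $\delta(\delta+\varepsilon)$ in $\psi$ and $\hat u$, and $\delta\varepsilon$ in $n$. Keeping the old names for the shifted variables, we obtain
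\begin{equation}
\begin{split}
\dot\psi&=u+\varepsilon J'(n)\cos\psi+r_1,\\
\dot u&=g-\eta u-J(n)\sin\psi+f+r_2,\\
\dot n&=\varepsilon\big[J(n)\sin\psi-n+O(\eta+|f|)\big],
\end{split}
\label{slow}
\end{equation}
with $|r_{1,2}|\le C(\varepsilon+\eta)(\eta+|f|)$. No smoothness of $f$ has been assumed, so these bounds cover noise components at the resonator frequency as well.

\section{Attractors and separatrix of the birhythmic junction}

Without noise and remainders, the fixed points of Eqs.~(\ref{slow}) satisfy
\begin{equation}
n=J(n)\sin\psi,\qquad u=-\varepsilon J'(n)\cos\psi,\qquad g=n+\eta u .
\label{fixed}
\end{equation}
This is the classical description of the step \cite{kulik,ws}. To leading order $n=g$, and the step ends at $g_*=ca_*^2$, where $a_*$ is the first positive root of $J_1(a)=ca^2$. For small $a$, Eqs.~(\ref{fixed}) give $n=1/[4c(1+4u^2/\varepsilon^2)]$. Minimizing $n+\eta u$ for $u\gg\varepsilon$ shows that the resistive branch starts at $g\simeq\frac34(\varepsilon^2\eta^2/c)^{1/3}$. This value tends to zero, so that in our limit the birhythmic region is the whole step.

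From now on we fix $0<g<g_*$. The symbols $J$, $J'$, $J''$ without argument are evaluated at $g$, and
\begin{equation}
i=g/J<1,\qquad \psi_0=\arcsin i .
\end{equation}
The solution $(\psi,u,n)=(\psi_0,0,g)$ of Eqs.~(\ref{fixed}) at $\varepsilon=\eta=0$ is nondegenerate, because the Jacobian is $\pm J\cos\psi_0$. The implicit function theorem, applied to the return map in $\chi$, gives a periodic orbit of the circuit at distance $o(1)$ from it. This is the locked orbit. In the same way $\psi=\pi-\psi_0$ gives the unstable orbit postulated in Ref.~\cite{yf}.

Setting $\varepsilon=\eta=0$, $f=0$ and $n=g$ in Eqs.~(\ref{slow}) leaves the bare pendulum $\ddot\psi=g-J\sin\psi$. We measure its energy $e$ from the bottom of the well. The librations have period $T(e)$ and end on the homoclinic loop, at
\begin{equation}
\Delta E=2J\big(\sqrt{1-i^2}-i\arccos i\big).
\end{equation}
Below, $\langle\cdot\rangle$, Var and Cov denote time averages, variances and covariances over the libration of energy $e$.

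One might expect the resonator to damp the librations at a rate of order $\varepsilon$, but the orders $\varepsilon$ and $\varepsilon^2$ cancel. To display the cancellation we replace $n$ by
\begin{equation}
\xi=n-g+\varepsilon u-\varepsilon^2\psi ,
\end{equation}
with $\psi$ taken on the real line, and define
\begin{equation}
H(\psi,u;\xi)=\frac{u^2}{2}-g\psi-J(n)\cos\psi+\varepsilon^2J'(g+\xi)\sin\psi,\qquad n=g+\xi-\varepsilon u+\varepsilon^2\psi .
\end{equation}
Direct differentiation gives
\[
\partial_uH=u+\varepsilon J'(n)\cos\psi,\qquad
\partial_\psi H=-g+J(n)\sin\psi+\varepsilon^3J''(g+\xi)\,u\cos\psi+O(\varepsilon^4),
\]
and $\partial_\xi H=-J'(n)\cos\psi+O(\varepsilon^2)$. Let $\lambda=\eta+\varepsilon^3$. For bounded $\psi$ and $\xi=o(1)$, Eqs.~(\ref{slow}) become
\begin{eqnarray}
\dot\psi&=&\partial_uH+o(1)(\lambda+|f|),\nonumber\\
\dot u&=&-\partial_\psi H-\eta u+\varepsilon^3J''u\cos\psi+f+o(1)(\lambda+|f|),\label{ham}\\
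\dot\xi&=&-\varepsilon\big[\xi+\varepsilon^2(\psi+J'(n)\cos\psi)+O(\eta+|f|)\big].\label{xi}
\end{eqnarray}
The circuit is therefore a Hamiltonian oscillator with a slow parameter $\xi$ and a friction of order $\lambda$.

It suffices to consider histories with $\int f^2dt\le C\lambda$, since we shall find the least value to be of this order. On the locked orbit Eq.~(\ref{xi}) gives $\xi=O(\varepsilon^2+\eta)$. As long as the system stays in the well, Eq.~(\ref{xi}) and the Cauchy--Schwarz inequality then give
\begin{equation}
|\xi|\le C\big(\varepsilon^2+\eta+\sqrt{\varepsilon\lambda}\big)=o(1),\qquad
\varepsilon\int_{t_1}^{t_2}|\xi|\,dt\le|\xi(t_1)|+C\int_{t_1}^{t_2}(\lambda+|f|)\,dt .
\label{xibound}
\end{equation}
The assumption $\xi=o(1)$ is thus maintained for all such histories.

We label a state by the area $\mathcal A(H,\xi)$ enclosed by its level curve at frozen $\xi$, and call $e$ the energy of the bare libration with the same area. The derivative $\partial_H\mathcal A$ is the period of the frozen motion, and $-\partial_\xi\mathcal A/\partial_H\mathcal A$ is the mean of $\partial_\xi H$ over that motion. Hence, on any closed interval inside $0<e<\Delta E$,
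\begin{equation}
\dot e=uf-\eta u^2+\varepsilon^3J''u^2\cos\psi
+J'\big(\cos\psi-\langle\cos\psi\rangle\big)\big[\varepsilon\xi+\varepsilon^3(\psi+J'\cos\psi)\big]
+o(1)\big(\lambda+|f|+\varepsilon|\xi|\big).
\end{equation}
We integrate this equation over a window of duration $T(e)$, and write $\mathcal E=\int(\lambda+|f|+\varepsilon|\xi|)\,dt$ for that window. Since $\int|f|\,dt=o(1)$, the trajectory stays within $o(1)$ of a bare libration. By Eq.~(\ref{xi}), $\varepsilon\xi$ varies by $o(1)\mathcal E$. It multiplies a function of zero mean, and so contributes only to the remainder. Finally $\langle\dot u\rangle=0$ gives $\langle\sin\psi\rangle=i$, and an integration by parts gives $\langle u^2\cos\psi\rangle=-\langle\dot u\sin\psi\rangle=J\,{\rm Var}(\sin\psi)$. The energy balance is
\begin{equation}
\Delta e=\int uf\,dt-\Lambda(e)\,T\langle u^2\rangle+o(1)\,\mathcal E,\qquad
\Lambda(e)=\eta+\varepsilon^3\frac{L(e)}{\langle u^2\rangle},
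\label{balance}
\end{equation}
where
\begin{equation}
L(e)=-J'\,{\rm Cov}(\psi,\cos\psi)-J'^2\,{\rm Var}(\cos\psi)-JJ''\,{\rm Var}(\sin\psi).
\label{L}
\end{equation}
The second term of $\Lambda$ is the friction induced by the resonator.

The ratio $L/\langle u^2\rangle$ is continuous on $[0,\Delta E]$. At the loop, $TL$ and $T\langle u^2\rangle$ have finite limits, the latter positive, because the orbit approaches the saddle exponentially. At the bottom the ratio tends to $B/\nu^2$, with
\begin{equation}
\nu^2=J\cos\psi_0,\qquad B=iJ'(1-iJ')-JJ''(1-i^2).
\label{B}
\end{equation}
This limit can be checked independently. Linearizing Eqs.~(\ref{slow}) at $\eta=0$ gives the characteristic equation $(z+\varepsilon)(z^2+\nu^2)+\varepsilon^2Bz=0$. For small $\varepsilon$ its complex roots have $2\,{\rm Re}\,z\simeq-\varepsilon^3B/\nu^2$, in agreement with Eq.~(\ref{balance}).

We place the threshold at $u=R$, with $R>0$ fixed. This is a threshold on the total charge, $q+d\phi/d\tau=m\omega+\sqrt m\,R$, which is free of the large oscillations of $q$. Let $E_R=\min(R^2/2,\Delta E)$ and $\Lambda_+=\max(\Lambda,0)$. We now show that
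\begin{equation}
\inf\int f^2dt=4\int_0^{E_R}\Lambda_+\,de+o(\lambda).
\label{claim}
\end{equation}

We begin with the lower bound. Passing to subsequences, we may assume that $\eta/\lambda$ converges, so that $\Lambda/\lambda$ converges uniformly. Take an interval $[E_1,E_2]\subset(0,E_R)$ on which the limit is positive. Any history that reaches the threshold must cross this interval. Let $t_2$ be the first time at which $e=E_2$, and $t_1$ the last earlier time at which $e=E_1$. Divide $[t_1,t_2]$ into consecutive windows. The last, incomplete one changes $e$ by $o(1)$ and can be dropped.

Fix $0<p<1$, multiply Eq.~(\ref{balance}) by $4p^2\Lambda$, and use $4p^2\Lambda uf\le pf^2+4p^3\Lambda^2u^2$. Since $|\Delta e|\le C\mathcal E$ and $\Delta e=o(1)$, the product $\Lambda\Delta e$ differs from the integral of $\Lambda$ by $o(\lambda)\mathcal E$. For each window we obtain
\begin{equation}
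4p^2\int_e^{e+\Delta e}\Lambda\,de'\le p\int f^2dt-4p^2(1-p)\Lambda^2T\langle u^2\rangle+o(\lambda)\,\mathcal E .
\end{equation}
By Eq.~(\ref{xibound}) and $\lambda|f|\le\lambda^2+f^2$, the sum of the remainders is at most $o(\lambda)+o(1)\int_{t_1}^{t_2}(\lambda^2+f^2)\,dt$. The part in $\lambda^2$ is absorbed by the negative term, however long the crossing lasts. The part in $f^2$ is absorbed by raising $p$ to one in the first term on the right. Therefore
\[
\int_{t_1}^{t_2}f^2dt\ge4p^2\int_{E_1}^{E_2}\Lambda\,de-o(\lambda).
\]
Disjoint energy intervals are crossed during disjoint times, so their costs add. Exhausting the set where the limit of $\Lambda/\lambda$ is positive, and letting $p\to1$, gives the lower bound in Eq.~(\ref{claim}).

For the upper bound we construct a history. Fix a small $s>0$. For $s\le e\le\Delta E-s$ we choose $f=(2\Lambda_++s\lambda)u$. Then $\varepsilon|\xi|=O(\lambda)$. Up to a factor $1+o(1)$, each window gains an energy of at least $(\Lambda_++s\lambda)T\langle u^2\rangle$ and costs $(2\Lambda_++s\lambda)^2T\langle u^2\rangle$. The cost per unit energy is at most $4\Lambda_++s\lambda$, up to the same factor.

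The two ends of the well remain. Let $H_c(\xi)$ be the value of $H$ at the minimum or at the saddle, whichever is nearer in energy. Let $\ell$ be the distance from that point in the $(\psi,u)$ plane, and $h=|H-H_c|$. Both $\nabla H$ and $\partial_\xi(H-H_c)$ are $O(\ell)$, so Eqs.~(\ref{ham}) and (\ref{xi}) give
\begin{equation}
\frac{d}{dt}(H-H_c)=f\,\partial_uH+O(\ell)\big[\lambda+o(1)|f|\big].
\label{ends}
\end{equation}
Over one libration $\int\ell\,dt\le C\int|\partial_uH|\,dt$. Indeed both integrals are of order $\sqrt h$ near the bottom, and of order one near the loop. The choice $f=M\lambda\,{\rm sgn}(\partial_uH)$, with $M$ a large constant, thus gains at least $\lambda\int|\partial_uH|\,dt$ per libration.

At the bottom we first apply a pulse of fixed duration and height $O(\lambda^{2/3})$, to make $\sqrt h\ge\lambda^{2/3}$. The motion is then a libration with a small relative perturbation. In each period $\sqrt h$ grows by at least $\lambda/C$ at a cost $O(\lambda^2)$, and $e=s$ is reached at a cost $O(\lambda\sqrt s)$. Near the loop $h$ falls by at least $\lambda/C$ in each period, which lasts $O(\ln(1/h))$. Reaching $h\simeq\lambda^{2/3}$ therefore costs $O(\lambda s\ln(1/s))$.

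A second pulse of height $O(\lambda^{2/3})$, applied while $\psi$ moves forward through the bottom, now lifts $H$ at least $\lambda^{2/3}$ above the saddle. With $f=0$ the system passes the saddle in a time $O(\ln(1/\lambda))$, during which $H-H_c$ changes by $o(\lambda^{2/3})$. It then runs down the washboard and reaches $u=R$ in a bounded time. The two pulses cost $O(\lambda^{4/3})$ and shift $\xi$ by $O(\lambda)$ only. If $R^2/2<\Delta E$, we stop instead at $e=R^2/2+s$, where the libration already crosses the threshold. Letting $s\to0$ completes the proof of Eq.~(\ref{claim}).

In the original units the action (\ref{action}) is $(\sqrt m/8)\int f^2dt$. Since $\sqrt m\,\eta=\alpha$ and $\sqrt m\,\varepsilon^3=8\Gamma^3m^2$, we arrive at our main result:
\begin{equation}
\boxed{\ \Delta U=\frac12\int_0^{E_R}\left[\alpha+8\Gamma^3m^2\,\frac{L(e)}{\langle u^2\rangle}\right]_+de\;+\;o\big(\alpha+\Gamma^3m^2\big).\ }
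\label{main}
\end{equation}
It holds as $\Omega\to\infty$ at every fixed bias on the step, uniformly in $\beta_L$, and contains no adjustable parameter.

Equation~(\ref{main}) accounts for the knee used in Refs.~\cite{yf,pyft}. If $\Lambda>0$ throughout the well, the barrier grows with the threshold up to $R=\sqrt{2\Delta E}$ and is constant beyond. In that case Eq.~(\ref{balance}) with $f=0$ shows that every libration decays. To leading order, the section $n=g$ of the separatrix is then the homoclinic loop, and the knee marks the largest voltage on it.

\section{Energy barrier along the $RLC$ induced step}

We now take the threshold beyond the knee, so that $E_R=\Delta E$. The power in the load, $(\beta_L/Q)\langle(dq/d\tau)^2\rangle\simeq\vartheta\omega g$, is proportional to $g$. The dependence of the barrier on $g$ is therefore also its dependence on the power. The relative weight of the two frictions in Eq.~(\ref{main}) is
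\begin{equation}
\frac{8\Gamma^3m^2}{\alpha}=\frac{8c^3\rho^2}{\alpha\omega}\,\frac1{\beta_L\Omega^4},
\label{ratio}
\end{equation}
and the crossover between them is set by $\beta_L\Omega^4$.

For $\beta_L\Omega^4\to\infty$, which includes every fixed coupling, the junction damping prevails and
\begin{equation}
\Delta U=\alpha J_1(a)\big(\sqrt{1-i^2}-i\arccos i\big)\,[1+o(1)],\qquad a=\sqrt{g/c},\quad i=\frac{g}{J_1(a)} .
\label{closed}
\end{equation}
This is the barrier of a Shapiro step \cite{stephen,bb,kautz96}, but with a drive amplitude that grows with the bias. As a consequence it vanishes at both ends of the step. Writing $i=\cos w$, the derivative of the leading term is
\begin{equation}
\frac{\partial\Delta U}{\partial g}=\frac{\alpha}{2}\tan w\left[\frac{aJ_1'(a)}{J_1(a)}-2w\cot w\right].
\end{equation}
Along the step $a$ increases and $w$ decreases from $\pi/2$ to $0$. The first term in the bracket decreases from $1$, as follows from the product expansion of $J_1$. The second increases from $0$ to $2$. The barrier thus has \emph{exactly one maximum}, at the bias where the bracket vanishes. For $c\gg1$ the condition is $\tan w=2w$, that is $g\simeq0.155\,g_*$. Below the optimum, raising the bias improves both the power and the stability.

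For $\beta_L\Omega^4\to0$ the induced friction prevails, and the behavior at the foot is reversed. As $g\to0$ one has $J\simeq\frac12\sqrt{g/c}$, and Eq.~(\ref{L}) becomes
\begin{equation}
L\simeq\frac{{\rm Var}(\sin\psi)-{\rm Var}(\cos\psi)}{16cg},
\label{foot}
\end{equation}
with the variances of an untilted pendulum. This is positive for small librations, and $de/\langle u^2\rangle$ does not depend on the scale $J$. The leading term of Eq.~(\ref{main}) therefore grows as $1/g$. Near the top, where $w\to0$, one has $L/\langle u^2\rangle=O(1/w)$ and $\Delta E=O(w^3)$, so that it vanishes as $w^2\propto g_*-g$. This is the trend found in Ref.~\cite{yf}, which is thus a property of strong coupling.

Equation~(\ref{foot}) also shows that the induced friction can be negative. Near the loop of the untilted pendulum, $\sqrt J\,T\,{\rm Var}(\sin\psi)\to16/3$, whereas $\sqrt J\,T\,{\rm Var}(\cos\psi)\to32/3$. At strong coupling and small $g$ the resonator therefore amplifies large librations. The basin of the locked state then ends inside the loop, at the first energy where $\Lambda$ changes sign. Its boundary is a two-frequency motion, rather than a periodic orbit.

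The circuit simulated in Ref.~\cite{yf} has $\beta_L=0.01$, $Q=200$, $\Omega=2$ and $\alpha=0.1$. Hence $\omega=10.20$, $m=26$, $\Gamma=0.0506$ and $c=0.536$. For $N$ identical junctions in phase, $\beta_L$ is replaced by $\beta_L/N$. The range of $\gamma_G$ in which Eqs.~(\ref{fixed}) predict birhythmicity agrees well with the published ranges \cite{yf,pyft}:
\begin{center}
\begin{tabular}{c|c|c}
$N$ & Eqs.~(\ref{fixed}) & published\\ \hline
1 & 1.06 -- 1.41 & 1.05 -- 1.40\\
2 & 1.47 -- 1.73 & 1.47 -- 1.72\\
5 & 2.28 -- 2.45 & 2.28 -- 2.42
\end{tabular}
\end{center}
For $N=1$ the ratio (\ref{ratio}) is $7.0$, so the induced friction prevails. However, $\varepsilon=0.52$ is not small compared with $\nu\simeq0.45$, and Eq.~(\ref{main}) can only indicate the order of magnitude. Replacing $L/\langle u^2\rangle$ by its value $B/\nu^2$ at the bottom gives $\Delta U\simeq0.23$ at $\gamma_G=1.15$ and $0.07$ at $\gamma_G=1.25$. The simulated values are $0.54$ and $0.055$. The junction damping alone would give $0.007$ and $0.004$.

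Near the top of the step the assumption of small $\varepsilon$ can be dropped, by the usual saddle-node reduction \cite{dk80}. We give this as a leading order calculation, without an error bound. Let $\beta_L\to0$ at fixed $\Omega$, so that $\eta,\delta\to0$, and retain the term $-\varepsilon af\cos\chi$ in $\dot n$. Evaluate $J'$ at $g_*$ and assume $0<J'<1$. The fixed point $(\pi/2,0,g_*)$ has the eigenvalues $-\varepsilon J'$, $-\varepsilon(1-J')$ and $0$. Along the neutral direction $u=\varepsilon J'(\psi-\pi/2)$ and $n=g_*$. The coordinate $v=u-J'(n-g_*)/[\varepsilon(1-J')]$ then obeys
\[
\dot v=g-g_*+\frac{g_*v^2}{2\varepsilon^2J'^2(1-J')}+f\Big[1+\frac{a_*J'\cos\chi}{1-J'}\Big].
\]
Averaging the squared noise amplitude and integrating the drift between its two zeros, we find
\begin{equation}
\Delta U\simeq\frac{4\Gamma m}{3}\,
\frac{J'\sqrt{2(1-J')/g_*}}{1+a_*^2J'^2/[2(1-J')^2]}\,(g_*-g)^{3/2}.
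\end{equation}
For the circuit of Ref.~\cite{yf} this reads $\Delta U\simeq1.07\,(1.408-\gamma_G)^{3/2}$, or $0.067$ at $\gamma_G=1.25$.

We turn finally to series arrays. Identical junctions that start in phase and share the same noise remain in phase, and Eq.~(\ref{main}) applies with $\beta_L/N$ in place of $\beta_L$. The disordered array of Ref.~\cite{pyft} obeys
\begin{equation}
\frac{d^2\phi_j}{d\tau^2}+b_j\Big(\alpha\frac{d\phi_j}{d\tau}+\sin\phi_j\Big)+\frac{dq}{d\tau}=\gamma_G+\zeta_j ,
\end{equation}
where the $b_j>0$ have mean one, and $\sum_j\phi_j$ replaces $\phi$ in the resonator equation. We keep $N$, $\beta_L$ and $b_j$ fixed as $\Omega\to\infty$, and use $\beta_L/N$ in Eq.~(\ref{defs}). Then $\rho=O(\eta^2)$ and $\varepsilon=O(\eta^3)$.

Define $x$ as before, $y=dx/d\tau+x/Q$ and $V_j=d\phi_j/d\tau-y$. Equations~(\ref{modes}) generalize to $dV_j/d\tau=F_j-\rho\bar F$ and $dy/d\tau=-\omega^2x+\rho\bar F$. Here $F_j$ is the analogue of $F$ for junction $j$, and the bar is the mean over the array. The averaging of Sect.~II gives
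\[
\dot\psi_j=u_j,\qquad \dot u_j=g_j-b_j\eta u_j-b_jJ(n)\sin\psi_j+f_j,\qquad g_j=\gamma_G-b_j\alpha\omega,
\]
up to remainders $o(1)(\eta+|f|)$, where $|f|$ is the norm of the vector $(f_j)$. Moreover $\xi=n-g+\varepsilon\bar u$ obeys $\dot\xi=-\varepsilon[\xi+O(\eta+|f|)]$. Thus $n=g+o(1)$ and $\dot n=o(1)(\eta+|f|)$.

Equations~(\ref{balance}) and (\ref{ends}) therefore hold for each junction, with $n$ as the slow parameter and $\Lambda=b_j\eta$. Let escape be the first time that any $|u_j|$ reaches a threshold placed beyond all the loops. The lower bound applies to whichever junction escapes, and the upper bound is attained by driving the weakest one. If $i_j=|g_j|/(b_jJ)$ lies in $(0,1)$ for all $j$, we obtain
\begin{equation}
\Delta U=\alpha J\,\min_j\ b_j^2\Big(\sqrt{1-i_j^2}-i_j\arccos i_j\Big)\,[1+o(1)],
\label{array}
\end{equation}
both for independent noises and for a common noise.

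\section{Conclusions}

We have obtained the pseudopotential barrier of a JJ locked to a high frequency resonator, for every bias on the step and every coupling. The junction escapes as a weakly damped pendulum, with a friction to which the resonator contributes at third order in its linewidth. This contribution prevails for $\beta_L\Omega^4\ll1$, where the barrier is large at the foot of the step and vanishes at the top. For $\beta_L\Omega^4\gg1$ the barrier has a single interior maximum, so the conflict between power and stability reported in Ref.~\cite{yf} is confined to the biases above that optimum. The same calculation locates the separatrix and the knee of the first passage time. At fixed coupling it also gives the barrier of a disordered array, which is set by the weakest junction.

The results have some limits. Equation~(\ref{main}) is asymptotic, and at $\Omega=2$ it gives only an estimate. It concerns the least action, not the prefactor of the lifetime. If $\Lambda$ changes sign more than once, the well contains further attractors, and the lifetime must be assembled from the partial barriers \cite{fw}. Strongly coupled arrays with disorder or independent noises are not covered by Eq.~(\ref{array}), and heating and distributed effects have been neglected.

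\end{document}
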